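\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\title{Real Spectral Triples on Arbitrary Quantum Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Ug}{U_q(\mathfrak{g})}
\newcommand{\Ul}{U_q(\fl)}
\newcommand{\Up}{U_q(\fp)}
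\newcommand{\Uu}{U_q(\fu)}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\az}{\triangleright}
\newcommand{\za}{\triangleleft}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
For every quantum flag manifold $G_q/L_q$, irreducible or not, every $0<q<1$ and every homogeneous vector bundle $N$, we construct a $0^+$-dimensional equivariant even spectral triple which satisfies the commutant and first order conditions exactly. It has the equivariant index pairings of the classical Dolbeault operator twisted by $N$. If $G/L$ is spin, of complex dimension $\ell$, and $N$ is the square root of the canonical bundle, the triple is real with KO-dimension $2\ell$ mod $8$; no other line bundle has this property. The Dirac operator is a first order differential operator on a homogeneous bundle of infinite rank.
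\end{abstract}

\maketitle

\section{Introduction}

D'Andrea and D\k{a}browski \cite{DD}, extending \cite{DS,DDL}, constructed a family $D_N$ of $0^+$-dimensional equivariant even spectral triples on the quantum projective spaces $\CP^\ell_q$. They showed that for odd $\ell$ one of them is real, with KO-dimension $2\ell$ mod $8$. In their triple the commutant and first order conditions hold exactly. This distinguishes it from the isospectral triples of \cite{DLSSV,NT}: already for $SU_q(2)$, these conditions are obtained in \cite{DLSSV} only modulo compact operators.

Much of the later work concerns the Dirac operators of Kr\"ahmer \cite{Kra,KTS} and the calculus of Heckenberger and Kolb \cite{HK06}, which live on the \emph{irreducible} flag manifolds. Compactness of the resolvent was proved again for $\CP_q^\ell$ in \cite{Mat1,DOS1}, and for the irreducible flag manifold of type $B_2=C_2$ in \cite{Mat2,DOW}. Spectral gaps for twisted operators were found in \cite{DOS2}. On the remaining flag manifolds the natural complex is that of Bernstein, Gelfand and Gelfand (BGG) \cite{HK07}, which contains operators of order greater than one. Voigt and Yuncken \cite{VY} used it to build equivariant Fredholm modules on $SU_q(3)/T$, and a Dolbeault complex for the full flag manifolds of type $A$ is given in \cite{OS}. Outside the irreducible case, we know of no earlier equivariant spectral triple on sections of a homogeneous bundle which satisfies the first order condition.

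Here we prove that the conclusions of the main theorem of \cite{DD} can be achieved on \emph{every} quantum flag manifold of every simple Lie type (Theorem \ref{thm}). We also compute the equivariant index pairings, and show that for line bundles the spin condition is necessary as well as sufficient for reality. In particular, every full flag manifold $G_q/T$ carries a real equivariant $0^+$-dimensional spectral triple with the index pairings of the classical Dirac operator.

Our triples are local. The Hilbert space consists of sections of a homogeneous bundle, the algebra acts by left and right multiplication, and $D_N$ is a bundle map plus an expression linear in the Chevalley generators. The price is that the bundle has infinite rank. Thus we use the definition of real equivariant spectral triple adopted in \cite{DD}, and we do not claim Connes' further axioms, such as finiteness and regularity. On $\CP^\ell_q$ our operators differ from those of \cite{DD}. A reason to leave finite rank is visible classically, where horizontal Dirac operators fail to be hypoelliptic \cite{Has}; see \cite{FGM} for an approach which keeps the higher order operators instead.

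We start from a self-dual complex of BGG type and prove a uniform estimate for it. We then approximate its normalization, scale by scale, by polynomials in resolvents of first order operators, and linearize these by Higman's trick \cite{Hig}. Linearization creates spurious modes of bounded energy, which would destroy compactness of the resolvent. We remove them by coupling each mode to a tree of heavier ones. The auxiliary estimate borrows the induction on the centre from Helffer and Nourrigat \cite{HN}, the use of limit operators (see \cite{LS}), and the description of tensor product multiplicities in \cite{PRV}.

The paper is organized as follows. Sec.~\ref{sec:pre} contains estimates on representations of $\Ug$, and Sec.~\ref{sec:flag} introduces bundles and first order operators. In Sec.~\ref{sec:cx} we study the complex and its real structure. Sec.~\ref{sec:lin} carries out the reduction to first order, and Sec.~\ref{sec:main} contains the main theorem. The terminology on spectral triples is fixed in Appendix \ref{app}.

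\section{Preliminaries about $\Ug$}\label{sec:pre}

Fix $0<q<1$ and a complex simple Lie algebra $\mathfrak g$, with compact simply connected group $G$ and maximal torus $T$. Let $\alpha_i$ and $\omega_i$, $i\in I$, be the simple roots and fundamental weights, with $(\alpha_i,\alpha_i)=2d_i$ and $d_i\in\{1,2,3\}$. For a weight $\kappa$ put $\kappa_i=(\kappa,\alpha_i)/d_i$ and $|\kappa|=(\rho,\kappa)$. The Hopf $*$-algebra $\Ug$ \cite{KS} has generators $E_i$, $F_i=E_i^*$ and $K_\mu$, where $K_\mu$ acts on weight $\kappa$ by $q^{(\mu,\kappa)}$. With $q_i=q^{d_i}$ and $K_i=K_{\alpha_i/2}$,
$$
[E_i,F_j]=\delta_{ij}\frac{K_i^2-K_i^{-2}}{q_i-q_i^{-1}}\;,\qquad
\Delta(E_i)=E_i\otimes K_i+K_i^{-1}\otimes E_i\;.
$$
The antipode is $S(u)=K_\rho\vartheta(u)K_\rho^{-1}$, where $\vartheta$ is the involutive antiautomorphism $E_i\mapsto-E_i$, $F_i\mapsto-F_i$, $K_\mu\mapsto K_{-\mu}$. We write $\ad(u)y=u_{(1)}yS(u_{(2)})$ and $e_i=E_iK_i^{-1}$.

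Modules have integral weights. We denote by $V_\lambda$ the irreducible unitary module of highest weight $\lambda$, and by $V[\kappa]$ a weight space. Spectral projections are written $1_{\{\cdot\}}$. The letters $c,C$ denote positive constants which may change from line to line and never depend on $\lambda$.

Let $\OO=\A(G_q)$ be the algebra of matrix coefficients and $\varphi$ its Haar state. For a unit vector $\zeta\in V_\lambda[\kappa]$ and $a=\inner{\zeta,\cdot\,\zeta}$, the orthogonality relations \cite[Ch.~11]{KS} give
\begin{equation}\label{eq:schur}
\varphi(a^*a)=q^{-2|\kappa|}/\mathrm{Tr}_{V_\lambda}(K_{2\rho})\leq q^{2|\lambda-\kappa|}\;.
\end{equation}
Let $\pi_i$ be the representation of $\OO$ on $\ell^2(\mathbb N)$ obtained from the standard one of the $i$th $SU_{q_i}(2)$. Let $\pi_{w_0}=\pi_{i_1}\otimes\dots\otimes\pi_{i_M}$ for a reduced expression of the longest Weyl group element, and let $\chi_t$, $t\in T$, be the $*$-characters of $\OO$. Reshetikhin and Yakimov \cite[Secs.~4 and 5]{RY} prove that
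\begin{equation}\label{eq:RY}
\varphi(a)=\int_T\mathrm{Tr}\big(\varrho\,(\pi_{w_0}\otimes\chi_t)(a)\big)\,dt\;,
\end{equation}
where $\varrho$ is diagonal in the standard basis, with strictly positive entries.

\subsection{A filtration by spins}
Fix $I_L\subsetneq I$, with Levi subalgebra $\fl$, subgroup $L\subset G$ and parabolic $\fp=\fl\oplus\fu$ containing the positive roots. Put $\ell=\dim\fu$ and let $2\rho_\fu$ be the sum of the roots of $\fu$. \emph{The index $x$ always runs over $I\smallsetminus I_L$.} The algebra $\Ul$ is generated by the $K_\mu$ and by $E_i,F_i$ with $i\in I_L$; adding the $E_x$ gives $\Up$. A \emph{type} is an irreducible finite-dimensional unitary $\Ul$-module.

On a finite-dimensional unitary $\Ug$-module $V$, let $\bj_i$ be the operator equal to $d_ij$ on the spin $j$ part for the $i$th $U_{q_i}(\mathfrak{su}(2))$. For $n\in\Z$, let $\FF_n$ be the largest $\Ul$-submodule contained in all the spectral subspaces $\{\bj_x\leq n\}$. Let $\bn$ be the operator equal to $n$ on $\FF_n\ominus\FF_{n-1}$, and put $\Lambda=q^{-\bn}$.

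\begin{lemma}\label{lem:filt}
There are $b_0$ and $C_0$, independent of $V$, such that $E_x$ and $F_x$ change $\bn$ by at most $b_0$, and
\begin{equation}\label{eq:upper}
\|(E_x+F_x)^k\xi\|\leq(C_0q^{-n})^k\|\xi\|\qquad(\xi\in\FF_n,\ k\geq1)\;.
\end{equation}
On the part of $V_\lambda$ of a given type $\tau$ one has $\bn\geq c|\lambda|-C_\tau$.
\end{lemma}

\begin{proof}
By the Serre relations, for $k\neq i$ the elements $e_k$ and $F_kK_k^{-1}$ are tensor operators of spin $-a_{ik}/2$ for the $i$th $U_{q_i}(\mathfrak{su}(2))$. Hence any fixed element of $\Ug$ changes $\bj_i$ by a bounded amount. The $\ad\Ul$-module $\mathfrak x$ generated by $e_x$ and $F_xK_x^{-1}$ is finite-dimensional, and $\mathfrak x\FF_n$ is a $\Ul$-submodule. So $\mathfrak x\FF_n\subset\FF_{n+b_0}$, and the first claim follows because $F_x=E_x^*$.

The space $\{\bj_x\leq n\}$ is invariant under $E_x$ and $F_x$, which have norm at most $\frac12C_0q^{-n}$ on it. This gives \eqref{eq:upper}.

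Finally, an $\fl$-highest vector $0\neq\xi\in\FF_n\cap V_\lambda[\mu]$ is killed by all $E_i^{2n+1}$. If $U^+$ is the algebra generated by the $E_i$, then $U^+\xi$ is a quotient of $U^+/\sum_iU^+E_i^{2n+1}\simeq V_{2n\rho}$, and it contains the highest weight vector. Thus $\lambda-\mu\leq4n\rho$.
\end{proof}

\subsection{Almost highest weight vectors}

\begin{lemma}\label{lem:depth}
For each $k\geq1$ there is $C_k$ such that, if $\kappa$ is dominant and $|\lambda-\kappa|>C_k$, then
$$
\|\zeta\|^2\leq C_k\sum\nolimits_{i\in I}\dist(\zeta,\ker E_i^k)^2\qquad(\zeta\in V_\lambda[\kappa])\;.
$$
\end{lemma}

\begin{proof}
Consider first $SU_q(2)$. Let $A$ be the diagonal coefficient of the highest weight vector in spin $\frac12$, and $z=1-AA^*$. In the standard representation, $A|n\rangle=(1-q^{2n+2})^{1/2}|n+1\rangle$ and $z|n\rangle=q^{2n}|n\rangle$. Take a unit vector of weight $m\geq0$ in an irreducible module, killed by $E^k$. By weights and degree, its diagonal coefficient is $A^mp(z)$ with $\deg p<k$, and the counit gives $p(0)=1$. Now
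\begin{equation}\label{eq:rankone}
\langle n+m|A^mp(z)|n\rangle=p(q^{2n})\prod\nolimits_{l=1}^m(1-q^{2n+2l})^{1/2}
\end{equation}
has modulus at most $1$. Hence the values $p(q^{2n})$, and by interpolation the coefficients of $p$, are bounded independently of $m$. So \eqref{eq:rankone} tends to $1$ as $n\to\infty$, uniformly in $m$ and $p$.

Let $U_i$ be the unitary on $V_\lambda\otimes\ell^2(\mathbb N)$ obtained by applying $\pi_i$ to the corepresentation matrix. Put $\delta=1/(6M)$. By the above there is $n$, independent of $\lambda$ and $\kappa$, such that
$$
\big\|U_i(\zeta\otimes|n\rangle)-\zeta\otimes|n+\kappa_i\rangle\big\|\leq\delta\|\zeta\|+2\dist(\zeta,\ker E_i^k)
$$
for all $i$ and $\zeta\in V_\lambda[\kappa]$. Suppose that $\|\zeta\|=1$ and that all these distances are at most $\delta$. Applying the inequality to the $M$ factors of $\pi_{w_0}$ gives $\|\pi_{w_0}(a)|n\rangle^{\otimes M}\|\geq\frac12$ for $a=\inner{\zeta,\cdot\,\zeta}$. By \eqref{eq:RY}, $\varphi(a^*a)$ is bounded below by a positive number depending only on $n$. Then \eqref{eq:schur} bounds $|\lambda-\kappa|$.
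\end{proof}

\begin{prop}\label{prop:key}
For each type $\tau$ and $k\geq1$ there is $C_{k,\tau}$ such that, for every $V$, every $\fl$-highest $\xi\in V$ of type $\tau$ and every $n\geq C_{k,\tau}$,
\begin{equation}\label{eq:key}
\|1_{\{\bn>n\}}\xi\|\leq C_{k,\tau}\sum\nolimits_x\big\|\min\big(1,q^{kn}|E_x^k|\big)\xi\big\|\;.
\end{equation}
\end{prop}

\begin{proof}
Let $\mu$ be the weight of $\xi$. Define $\nu$ by $\nu_i=0$ for $i\in I_L$ and $\nu_x=\lfloor n/d_x\rfloor-n_1$, with $n_1$ fixed below. For large $n$ both $\nu$ and $\kappa=\mu+\nu$ are dominant. Let $v\in V_\nu$ be a unit highest weight vector and $\zeta=\xi\otimes v$. Let $\zeta'$ be the projection of $\zeta$ onto the components $V_{\lambda}\subset V\otimes V_\nu$ with $|\lambda-\kappa|\leq C_k$, and put $\xi'=(1\otimes v^*)\zeta'$.

The vector $\xi'$ is $\fl$-highest of weight $\mu$. The $x$-spins of $\zeta'$ are at most $\frac12\kappa_x+C_k$, and $v$ has $x$-spin $\frac12\nu_x$. By the Clebsch--Gordan rule the $x$-spins of $\xi'$ are at most $\nu_x+\frac12\mu_x+C_k$. The module $\Ul\xi'$ is spanned by words of bounded length applied to $\xi'$. Hence $\xi'\in\FF_n$ for a suitable $n_1=n_1(k,\tau)$, and Lemma \ref{lem:depth} gives
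$$
\|1_{\{\bn>n\}}\xi\|\leq\|\xi-\xi'\|\leq\|\zeta-\zeta'\|\leq C\sum\nolimits_x\dist(\zeta,\ker E_x^k)\;.
$$
On weight $\kappa$ the non-zero singular values of $E_x^k$ are at least $q_x^{-k\kappa_x/2}$. For $\eta\in V[\mu]$ we have $E_x^k(\eta\otimes v)=q_x^{k\nu_x/2}E_x^k\eta\otimes v$. Therefore
$$
\dist(\eta\otimes v,\ker E_x^k)\leq\min\big(\|\eta\|,Cq^{kn}\|E_x^k\eta\|\big)\;.
$$
To conclude, split $\xi$ according to whether $q^{kn}|E_x^k|\leq1$ or not.
\end{proof}

On a fixed weight space, $|E_x^k|$ and $|E_x|$ are functions of $\bj_x$, and $|E_x^k|\leq C|E_x|^k$. So we may also use $|E_x|^k$ in \eqref{eq:key}.

\section{Quantum flag manifolds and equivariant modules}\label{sec:flag}

As in \cite{DD}, the symmetry is the left canonical action $\az$ on $\OO$, and differential operators come from the right one. We write $ua:=a\za S^{-1}(\omega(u))$, where $\omega$ is the automorphism $E_i\leftrightarrow F_i$, $K_\mu\mapsto K_{-\mu}$. The two left actions commute. Each makes $\OO$ a module $*$-algebra and is a $*$-representation for $\inner{a,b}=\varphi(a^*b)$, and $\OO=\bigoplus_\lambda V_\lambda\otimes V_\lambda$. Weights, types and $\bn$ refer to the second action. A subscript $\lambda$ denotes the isotypic component for $\az$.

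The coordinate algebra of the quantum flag manifold is
$$
\A=\A(G_q/L_q):=\{a\in\OO\mid ua=\epsilon(u)a\ \ \forall\,u\in\Ul\}\;.
$$
A finite-dimensional unitary $\Ul$-module $W$ gives the $\A$-bimodule $\Gamma(W)=\Hom_{\fl}(W,\OO)$ of sections of a homogeneous bundle. We give it the Hilbert--Schmidt inner product. We use the standard facts that $\Gamma(W)\otimes_\A\Gamma(W')\simeq\Gamma(W\otimes W')$, and that $\Gamma(W)\simeq p(V\otimes\A)$ as an equivariant right module, for some $V$ and some invariant projection $p$. Classically, the character $\C_{-2\rho_\fu}$ gives the canonical bundle, and $G/L$ is spin if and only if $\rho_\fu$ is integral.

Let $L^2$ be the completion of $\OO$. Its modular conjugation $J_0a=K_\rho\az(K_\rho a^*)$ is an antiunitary involution, and
\begin{equation}\label{eq:J0}
J_0uJ_0=\vartheta(u)^*\ \text{ for both actions,}\qquad J_0aJ_0\,\xi=\xi\,(K_\rho\az a^*)\ \text{ for }a\in\A\;.
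\end{equation}
In particular $J_0$ commutes with $\bn$. We extend it to $L^2\otimes\ell^2$ by complex conjugation.

A \emph{bundle map} is an element of $\mathfrak L\,\bar\otimes\,B(\ell^2)$, where $\mathfrak L$ is the von Neumann algebra on $L^2$ generated by $\Ul$. Bundle maps commute with $\az$, with $\bn$, and with left and right multiplication by $\A$. The range of a bundle projection is called a \emph{homogeneous bimodule}. It is a Hilbert sum of completions of modules $\Gamma(W)$.

An \emph{edge} is a pair $\sigma=(\mu,i)$, thought of as joining the weights $\mu$ and $\mu+\alpha_i$. It is \emph{horizontal} if $i\notin I_L$. With $1_\mu$ the projection onto weight $\mu$, put
$$
X_\sigma:=E_i1_\mu+1_\mu F_i\;.
$$
This is a direct sum over $\lambda$ of Hermitian matrices. The operator $|X_\sigma|$ equals $|E_i|$ on weight $\mu$ and $|F_i|$ on weight $\mu+\alpha_i$. Moreover $J_0X_{(\mu,i)}J_0=-X_{(-\mu-\alpha_i,i)}$.

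A \emph{first order operator} on a homogeneous bimodule is a symmetric operator $D=D^0+D^1$ of the following form: $D^0$ is a direct sum of self-adjoint bundle maps, and $D^1$ is a finite sum of terms $cX_\sigma c'$ with $c,c'$ bundle maps.

\begin{lemma}\label{lem:first}
Such a $D$ is essentially self-adjoint on the algebraic sum $\mathcal D$ of the spaces $\mathrm{dom}(D^0)_\lambda$, and commutes with $\az$. For $a\in\A$, the commutator $[D,a]$ is bounded and commutes with right multiplication by $\A$.
\end{lemma}

\begin{proof}
The operator $D^1$ is bounded on each isotypic component, which gives the first claim. Multiplication by $a$ commutes with $D^0$ and connects each $\lambda$ to finitely many others, so it preserves $\mathcal D$. Finally, the coproduct gives
$$
[X_{(\mu,i)},a]=(E_ia)K_i1_\mu+(F_ia)K_i1_{\mu+\alpha_i}\;,
$$
where $E_ia,F_ia\in\OO$ act by left multiplication.
\end{proof}

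\section{An antiholomorphic complex on $G_q/L_q$}\label{sec:cx}

\subsection{The resolution}
Let $\Uu$ be the quantized nilradical. It is a subalgebra of $\C\inner{e_i:i\in I}$, it contains the $e_x$, it is stable under $\ad\Ul$, and $\Up=\Uu\rtimes\Ul$; see \cite[Theorem 5.21]{Zwi} and \cite[Sec.~2]{Tan}. Define the \emph{height} of a weight $\sum_im_i\alpha_i$ to be $\sum_xm_x$. For this grading $\Uu$ is connected, and it is an iterated Ore extension of $\C$ by $\ell$ root vectors \cite{DKP}. It is therefore Noetherian and Artin--Schelter regular (see \cite{LWW}). Explicitly, it has global dimension $\ell$, the space $\mathrm{Ext}^k(\C,\Uu)$ has dimension $\delta_{k\ell}$, and $\mathrm{Tor}_\ell(\C,\C)$ is one-dimensional of weight $2\rho_\fu$.

We work with $\Up$-modules which are direct sums of types. Let $N$ be a finite-dimensional unitary $\Ul$-module, on which the $E_x$ act by zero. Choosing $\Ul$-stable spaces of generators in its minimal free resolution over $\Uu$, we get a projective resolution
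$$
0\to P_\ell\xrightarrow{\partial}\dots\xrightarrow{\partial}P_0\to N\to0\;,\qquad P_k=\Up\otimes_{\Ul}W_k=\Uu\otimes W_k\;.
$$
Here $W=\bigoplus_kW_k$ is finite-dimensional and $\partial P\subset\Uu_+P$. Since $\Uu$ has the character of $\mathrm{Sym}(\fu)$,
\begin{equation}\label{eq:char}
\sum\nolimits_k(-1)^k\mathrm{ch}\,W_k=\sum\nolimits_k(-1)^k\mathrm{ch}(\wedge^k\fu\otimes N)\;.
\end{equation}
On $\Gamma(W)=\Hom_\fp(P,\OO)$ put $df=f\circ\partial$. Let $\CC$ be the completion of $\Gamma(W)$, graded by the parity of $k$, and let $\bh$ be the operator given by the height in $W$. The component of $d$ from height $h$ to height $h'$ is homogeneous of degree $h'-h$ in the $E_x$.

\subsection{Reality}
Put $\varepsilon=(-1)^{\ell(\ell+1)/2}$.

\begin{prop}\label{prop:real}
Let $\rho_\fu$ be integral and $N=\C_{-\rho_\fu}$. For a suitable choice of $W$ and of its inner product, there is an antiunitary $\jmath$ on $W$ with
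$$
\jmath u=\vartheta(u)^*\jmath\quad(u\in\Ul)\;,\qquad\jmath W_k=W_{\ell-k}\;,\qquad\jmath^2=\varepsilon\;,
$$
such that the antiunitary $Jf:=J_0\circ f\circ\jmath$ on $\CC$ satisfies $Jd=d^*J$.
\end{prop}

\begin{proof}
For $\Up$-modules, let $M\odot M'$ be the quotient of $M\otimes M'$ by the relations $um\otimes m'=m\otimes\vartheta(u)m'$. Define $\odot_\fl$ likewise. The flip is well defined on these quotients.

\emph{Step 1: a symmetric cycle.} We have $W_\ell=\C w$, of weight $\rho_\fu$, and $N=\C e$. By projectivity and minimality, the two augmentations induce isomorphisms
$$
\C\,(w\odot e)\longleftarrow H_\ell(P\odot P)\longrightarrow\C\,(e\odot w)\;.
$$
Let a generator have images $w\odot e$ and $s\,e\odot w$. The flip with Koszul signs is an involution of the complex $P\odot P$ which exchanges the two maps. So it acts on $H_\ell$ by $s$, and $s=\pm1$. We show that $s>0$.

The map $m\otimes m'\mapsto m\otimes K_\rho m'$ identifies $M\odot M'$ with the coinvariants of the Hopf tensor product $M\otimes M'$. The complex $P\otimes P$ is a projective resolution of $N\otimes N$, by the tensor identity. The formula
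$$
\phi(p\otimes e)=q^{(\rho_\fu,\kappa+\rho_\fu)}e\otimes p\qquad(p\text{ of weight }\kappa)
$$
defines an isomorphism $P\otimes N\to N\otimes P$ of resolutions of $N\otimes N$. The chain maps $\phi\circ(1\otimes\mathrm{aug})$ and $\mathrm{aug}\otimes1$ both lift the identity, so they are homotopic. They therefore agree on the homology of coinvariants. All the scalars involved are positive, and hence $s=1$.

Averaging, we represent the generator by a cycle $\sum_kt_k$, $t_k\in P_k\odot P_{\ell-k}$, which is fixed by the Koszul flip. Then $t=\sum_k(-1)^{k(k+1)/2}t_k$ satisfies, with no Koszul signs,
\begin{equation}\label{eq:t}
(\partial\odot1)t=(1\odot\partial)t\;,\qquad\mathrm{flip}(t)=\varepsilon t\;.
\end{equation}

\emph{Step 2: non-degeneracy.} Let $W^\vee$ be the dual module defined by $\vartheta$, and $P^\vee=\Uu\otimes W^\vee$. Then $P\odot M=\Hom_\fp(P^\vee,M)$ naturally in $M$. So $\vee$ is a duality on finitely generated projective modules, and the flip is transposition. For any type $F$,
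$$
\Hom_\fl(F^\vee,P^\vee)=\Hom_\fp(P,\Uu\otimes F)=\Hom_{\Uu}(P,\Uu\otimes F)^{\fl}\;.
$$
By regularity and minimality, this complex has cohomology only in degree $\ell$, equal to $\Hom_\fl(W_\ell,F)$. Hence $P^\vee_{\ell-\bullet}$ is a minimal resolution of $W_\ell^\vee\simeq N$. By \eqref{eq:t}, $t$ is a chain map $P^\vee_{\ell-\bullet}\to P$, and by Step 1 it is non-zero on $N$. It is therefore an isomorphism.

Let $t^0\in W\odot_\fl W$ be the reduction of $t$ modulo $\Uu_+$, regarded as an element of $P\odot P$. It is again an isomorphism, and $\mathrm{flip}(t^0)=\varepsilon t^0$. Thus $t=(1+\nu)t^0$ with $\nu t^0=t^0\nu^\vee$. The endomorphism $\nu$ preserves height and maps $W$ into $\Uu_+P$, so it is nilpotent. With $g=(1+\nu)^{1/2}$ we get $t=(g\odot g)t^0$. After replacing $W$ by $gW$, we may assume that $t\in W\odot_\fl W$.

\emph{Step 3.} Choose an invariant inner product for which the $W_k$ are orthogonal. There is a unique antilinear $\jmath$ with $\jmath u=\vartheta(u)^*\jmath$ and $t=\sum\jmath v\odot v$, the sum being over an orthonormal basis. It is invertible, and $\jmath^*=\varepsilon\jmath$. Passing to the inner product $\inner{|\jmath|^{-1}\cdot,\cdot}$ replaces $\jmath$ by the antiunitary $\jmath|\jmath|^{-1}$. Finally, $\inner{Jf,f'}$ is the value of the bilinear form $\inner{J_0\cdot,\cdot}$ on $(f\odot f')t$; this form is defined on $\OO\odot\OO$ by \eqref{eq:J0}. So \eqref{eq:t} gives $\inner{Jdf,f'}=\inner{Jf,df'}$.
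\end{proof}

We call this situation \emph{the real case}. Note that $J$ commutes with $\bn$ and anticommutes with $\bh$.

\subsection{Uniform exactness}
For real $s$ put
$$
d_s=\Lambda^{s-\bh}\,d\,\Lambda^{\bh-s}\;,\qquad Q_s=d_s+d_s^*\;.
$$
By Lemma \ref{lem:filt} these operators are bounded and \emph{banded}, that is, they change $\bn$ by a bounded amount. Our aim is the following estimate.

\begin{prop}\label{prop:ell}
There is $c>0$ such that $|Q_0|\geq c$ on $\CC_\lambda$ for all but finitely many $\lambda$.
\end{prop}

We pass to scaling limits. A \emph{model} is a $\Up$-module $\KK=\bigoplus_{n\in\Z}\bigoplus_\tau\KK_n^\tau$, an algebraic orthogonal sum of Hilbert spaces, with the following properties. We write $\bn$ for its grading by $n$.
\begin{itemize}
\item[(M1)] $\KK_n^\tau$ is a unitary multiple of the type $\tau$. Each $E_x$ changes $\bn$ by at most $b_0$ and has an adjoint $F_x$ \emph{which commutes with all the $E_i$}.
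\item[(M2)] Inequality \eqref{eq:upper} holds for $\xi\in\KK_{\leq n}$.
\item[(M3)] $\|1_{\{\bn>n\}}\xi\|\leq C_{k,\tau}q^{kn}\sum_x\|E_x^k\xi\|$ for all $n\in\Z$, all $k\geq 1$ and all $\fl$-highest $\xi$ of type $\tau$.
\end{itemize}
The constants are those of Sec.~\ref{sec:pre}. So a direct sum of models, with each $\KK_n^\tau$ completed, is a model. The operators $d_s$ and $Q_s$ are defined on the completion of $\Hom_\fp(P,\KK)$ by the same formulas as before.

The \emph{translate} by $i\in\Z$ is obtained by replacing $(\bn,E_x)$ with $(\bn-i,q^iE_x)$. It has the same operators $d_s$. A \emph{limit} of a model, or of $L^2$, is the ultraproduct, taken for each $n$ and $\tau$, of a sequence of translates with $i\to+\infty$. Limits are models. For $L^2$ this follows from Lemma \ref{lem:filt}, Proposition \ref{prop:key} and the fact that $q^{2i}[E_x,F_x]\to0$ on each type.

\begin{lemma}\label{lem:limit}
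Let $\KK$ be a model or $L^2$. If $Q_s$ is invertible for every direct sum of limits of $\KK$, then for some $n_0$ it is bounded below on vectors supported in $\{\bn>n_0\}$.
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $f_i$ supported in $\{\bn>i\}$ with $Q_sf_i\to0$. Choose a smooth compactly supported $\chi$ with $\sum_{l\in\Z}\chi(\cdot-l)^2=1$, and put $\chi_l=\chi(\bn/w-l)$. Since $Q_s$ is banded, $\sum_l\|[Q_s,\chi_l]f\|^2\leq Cw^{-2}\|f\|^2$. So for large $i$, some non-zero piece $f=\chi_lf_i$ has $\|Q_sf\|\leq Cw^{-1}\|f\|$. Normalize these pieces and translate them to a fixed window. This gives a limit with a unit vector $f$ such that $\|Q_sf\|\leq C/w$. The direct sum over $w=1,2,\dots$ contradicts the hypothesis.
\end{proof}

Let $H^t$ be the completion of a model, type by type, in the norm $\|\Lambda^t\cdot\|$. Let $C_s$ be the Hilbert space of $\Ul$-maps which send the height $h$ part of $W$ to $H^{s-h}$. The unitary $\Lambda^{s-\bh}$ carries the differential $d$ of $C_s$ to $d_s$. Hence $Q_s$ is invertible if and only if $C_s$ is exact.

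Put $K=K_{2\sum_x\omega_x}$. It commutes with $\Ul$ and is locally finite for the adjoint action \cite{JL}. Therefore
$$
\ad(\Up)K=\bigoplus\nolimits_{p=0}^{p_0}\ZZ_pK\;,
$$
where $\ZZ_p\subset\Uu$ is a finite-dimensional $\ad\Ul$-module of height $p$, and $e_x\in\ZZ_1$. We say that a model has \emph{class $p$} if it is killed by $\ZZ_{p'}$ for all $p'>p$. Every model has class $p_0$.

\begin{lemma}\label{lem:central}
Let $p\geq1$. There are a basis $\{Z_\alpha\}$ of $\ZZ_p$ and an integer $m$ with the following property. In every model of class $p$, the positive operator $z=\sum_\alpha Z_\alpha^*Z_\alpha K$ commutes with $\Up$ and with the $F_x$, and $z^m:C_{s+2pm}\to C_s$ is zero in cohomology.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the conjugate space of $\ZZ_p$, with $u\bar Z=\overline{\ad(S(u)^*)Z}$ for $u\in\Ul$ and with the $E_x$ acting by zero. It is dual to $\ZZ_p$. Rescaling an orthonormal weight basis by positive numbers, we can make $\sum_\alpha\bar Z_\alpha\otimes Z_\alpha$ invariant under $\Ul$.

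By (M1), $F_xK_x$ commutes with all the $e_i$. Hence $K_xE_x$ commutes with $Z^*$ for $Z\in\ZZ_p$. Since $\ad(e_x)y=q_xK_x^{-2}[K_xE_x,y]$, the map $\bar Z\mapsto Z^*$ from $\mathcal Y$ to operators on the model is $\Up$-linear. Also $\ad(e_x)(\ZZ_pK)\subset\ZZ_{p+1}K$ acts by zero. So $z$ is $\ad\Up$-invariant, which means that it commutes with $\Up$. Being symmetric, it commutes with the $F_x$.

Let $\mathcal I$ be the ideal of $\Uu$ generated by the $\ZZ_{p'}$ with $p'>p$, and $\bar P=P/\mathcal IP$. The homology of $\bar P$ is $\mathrm{Tor}^{\Uu}(\Uu/\mathcal I,N)$, which is finite-dimensional because $\Uu$ is Noetherian. So the subcomplex $\bar P_{\geq h}$ of heights at least $h$ is exact for large $h$. The formula $v\mapsto\sum_\alpha\bar Z_\alpha\otimes Z_\alpha Kv$ defines a $\Up$-linear chain map $\bar P\to\mathcal Y\otimes\bar P$. For large $m$, its $m$th iterate gives a chain map
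$$
\phi:P\to\mathcal Y^{\otimes m}\otimes\bar P_{\geq h}
$$
into an exact complex. As $P$ is projective, $\phi$ is null-homotopic.

A cocycle $f\in C_{s+2pm}$ is a $\Up$-map $\bar P\to\bigoplus_tH^t$ with $f\partial=0$. The cochain $z^mf$ is $(1\otimes f)\phi$ followed by the $\Up$-linear map $\bar Z_1\otimes\dots\otimes\bar Z_m\otimes\xi\mapsto Z_1^*\cdots Z_m^*\xi$. Replacing $\phi$ by the homotopy gives a primitive of $z^mf$. The homotopy preserves weights, so this primitive lies in $C_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ell}]
By Lemma \ref{lem:limit} and the last claim of Lemma \ref{lem:filt}, it suffices to show that $C_s$ is exact for all models and all $s$. We use induction on the class $p$. A model of class $0$ has $E_x=0$, so it vanishes by (M3). Let $\KK$ have class $p\geq1$.

\emph{Step 1: we may assume that $z$ commutes with $\bn$.} Let $\GG_n$ be the closure, type by type, of $\C[z]\KK_{\leq n}$. Put $X=E_x+F_x$. For $\xi_0\in\KK_{\leq n}$,
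$$
\|X^kz^l\xi_0\|^2=\inner{X^{2k}\xi_0,z^{2l}\xi_0}\leq(C_0q^{-n})^{2k}\|\xi_0\|\,\|z^{2l}\xi_0\|\;.
$$
Thus $\|X^k\xi\|\leq C_\xi(C_0q^{-n})^k$ for $\xi\in\C[z]\KK_{\leq n}$. Since $k\mapsto\|X^k\xi\|$ is log-convex, we can take $C_\xi=\|\xi\|$. So $E_x$ and $F_x$ extend to maps $\GG_n\to\GG_{n+b_0}$ which satisfy (M2). By (M3),
$$
\|1_{\{\bn>n'\}}\xi\|\leq C'_{k,\tau}\,q^{k(n'-n)}\|\xi\|\qquad(\xi\in\GG_n^\tau,\ k\geq 1)\;.
$$
In particular $\bigcap_n\GG_n=0$. The spaces $\GG_n\ominus\GG_{n-1}$ form a model, with grading $\bn'$ say; it satisfies (M3) because $\GG_n\supset\KK_{\leq n}$. The operator $z$ commutes with $\bn'$. On each type, $\|1_{\{\bn=n'\}}1_{\{\bn'=n\}}\|$ vanishes for $n'<n$ and decays faster than any exponential in $n'-n$. By Schur's test the two gradings define the same spaces $H^t$, with equivalent norms, and hence the same complexes.

\emph{Step 2: we may assume that $1\leq z\leq q^{-2p}$.} Now $z$ is bounded on each $\KK_n^\tau$, and its spectral projections split the model. The summand $\ker z$ has class $p-1$. Translate the summand $\{q^{-2pi}\leq z<q^{-2p(i+1)}\}$ by $i$, and take the direct sum over $i\in\Z$. This does not change $d_s$, and it gives the stated bounds.

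\emph{Step 3.} The norm of $z$ on $\KK_n^\tau$ is at most $C_\tau q^{-2pn}$, so $\KK_n^\tau=0$ for $n\ll0$. Hence $C_{t'}\subset C_t$ for $t'>t$. Every limit of $\KK$ has $z=0$, so it has class $p-1$.

Fix $s$. By induction and Lemma \ref{lem:limit}, $Q_s$ is bounded below on some $\{\bn>n_0\}$. For small $\delta>0$ write
$$
1-\delta Q_s^2=B+B'\;,
$$
where $B$ is the compression of the left side to $\{\bn>n_0\}$. Then $\|B\|<1$, and $B'$ involves finitely many values of $\bn$. Transport these operators and $d_s^*$ to $C_s$. Being banded, they act boundedly on every $C_t$, and $\|B\|<1$ on $C_t$ for $t$ near $s$. Let $t<t'$ be near $s$. On $C_t/C_{t'}$, the null-homotopic chain map $\delta Q_s^2$ equals $1-B$, which is invertible. So this quotient is exact.

Since $s$ was arbitrary, a compactness argument shows that all inclusions $C_{t'}\subset C_t$ are quasi-isomorphisms. The map $z^m:C_{s+2pm}\to C_s$ is an automorphism of $C_{s+2pm}$ followed by such an inclusion. It is also zero in cohomology, by Lemma \ref{lem:central}. Hence $C_s$ is exact.
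\end{proof}

\section{Reduction to first order}\label{sec:lin}

Choose a finite set of weights $\Omega=-\Omega$ with two properties. First, it contains the weights $\mu$ of $W$, the weights $\mu+\alpha_i$, and all intermediate weights of the words in the $e_i$ which make up $d$. Second, for all $\mu\in\Omega$ and $i\in I$, one of $\mu\pm\alpha_i$ lies in $\Omega$. A large symmetric union of cubes $\mu+\sum_i\{0,1\}\alpha_i$ will do. From now on edges have both ends in $\Omega$.

Let $\M=\bigoplus_{\mu\in\Omega}L^2[\mu]$, and let $\pi$ be the bundle projection of $\Hom(W,\M)$ onto $\CC$. On finitely many types the $e_i$, $i\in I_L$, are bundle maps. So $d$ is a sum of products of bundle maps and horizontal $X_\sigma$. Evaluating at highest weight vectors of $W$, we get from Proposition \ref{prop:key}
\begin{equation}\label{eq:key2}
\|1_{\{\bn>n\}}f\|\leq C_k\sum_{\sigma\ \mathrm{horizontal}}\big\|\min(1,q^n|X_\sigma|)^kf\big\|\qquad(f\in\CC,\ n\geq C_k)\;.
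\end{equation}
Since $X_{(\mu,x)}$ commutes with $\bj_x$, the proof of Lemma \ref{lem:filt} also gives
\begin{equation}\label{eq:incl}
\{\bn\leq n\}\subset\{|X_\sigma|\leq C_0q^{-n}\}\qquad(\sigma\text{ horizontal})\;.
\end{equation}

\subsection{Approximation by resolvents}
A \emph{resolvent polynomial} $y$ is a formal finite sum of products of bundle maps of $\Hom(W,\M)$ and resolvents $(1\pm\mathrm iX_\sigma)^{-1}$. Given $R>1$, let $y_j$ be its value when each $X_\sigma$ is replaced by $R^{-j}X_\sigma$. Let $y_\infty$ be its value when each $X_\sigma$ is replaced by $0$.

\begin{prop}\label{prop:approx}
For some arbitrarily large $R$ there exist a number $g>0$, a resolvent polynomial $y=\pi y\pi$ with $y_\infty=0$, and equivariant self-adjoint operators $\bt$ (even) and $Q$ (odd) on $\CC$, such that on $\CC_\lambda$, for large $|\lambda|$,
$$
\bt\geq c|\lambda|\;,\qquad|Q|\geq g\;,\qquad
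\Big\|R^{-\bt/8}\Big(\sum_{j\geq3}R^{j/4}y_j\Big)R^{-\bt/8}-Q\Big\|\leq\frac g2\;.
$$
In the real case $\bt$ and $Q$ commute with $J$.
\end{prop}

\begin{proof}
Let $R=q^{-m}$. We shall fix an integer $k$ first, and then take $m$ large. In this proof $A$ denotes exponents independent of $k$ and $m$, and $C_k$ denotes constants independent of $m$. Put $p_j=1_{\{\bn\leq jm\}}$ and $\Pi_j=p_{j+1}-p_j$. Let $\mathfrak A$ be the closure, in the supremum norm, of the sequences $(y_j)_{j\geq3}$ coming from resolvent polynomials. It is a $C^*$-algebra, and it contains $(\phi(R^{-j}X_\sigma))_j$ for every continuous $\phi$ which is constant outside a compact set.

\emph{Step 1: cut-offs.} Let $0\leq\phi\leq1$ be even and continuous, equal to $0$ on $[-C_0,C_0]$ and to $1$ outside $[-2C_0,2C_0]$. On $\CC$ put
$$
\Phi_j=\Big(1+R^{2k}\sum_{\sigma\ \mathrm{horizontal}}\pi\phi(R^{-j}X_\sigma)\pi\Big)^{-1}\;,\qquad\Phi_j'=p_{j+1}\Phi_jp_{j+1}\qquad(j\geq0)\;.
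$$
These operators commute with $\bh$, with the grading and, in the real case, with $J$. By \eqref{eq:incl}, $\Phi_jp_j=p_j$, so $p_j\leq\Phi_j'\leq p_{j+1}$. If $f=\Phi_jf'$ with $\|f'\|=1$, then for horizontal $\sigma$
$$
\|\min(1,R^{-j-1}|X_\sigma|)^kf\|\leq(2C_0/R)^k+\inner{f,\phi(R^{-j}X_\sigma)f}^{1/2}\leq C_kR^{-k}\;.
$$
Together with \eqref{eq:key2}, this gives
\begin{equation}\label{eq:Phi}
\|\Phi_j-\Phi_j'\|\leq C_kR^{-k}\;.
\end{equation}
Define $\bt=\sum_{j\geq0}(1-\Phi_j')$. It commutes with $\Pi_j$, and $j\leq\bt\leq j+1$ on its range. So $\bt\geq c|\lambda|$ for large $|\lambda|$, by Lemma \ref{lem:filt}. Put
$$
\tilde d=R^{-\bh\bt}\,d\,R^{\bh\bt}\;,\qquad Q=\tilde d+\tilde d^{\,*}\;.
$$
In the real case $J\tilde dJ^{-1}=\tilde d^{\,*}$. The differential $\tilde d$ is conjugate to $d_0$ by $R^{-\bh\bt}\Lambda^\bh$, and this operator and its inverse have norm at most $R^A$. By Proposition \ref{prop:ell}, for large $|\lambda|$ we get $\tilde d\eta+\eta\tilde d=1$ with $\|\eta\|\leq CR^A$. Since $\|f\|^2=\inner{\eta f,\tilde d^{\,*}f}+\inner{\eta\tilde df,f}$, it follows that $|Q|\geq g:=C^{-1}R^{-A}$, with $C$ independent of $m$.

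\emph{Step 2: one scale.} Put
$$
y_j'=R^{-j/4}(\Phi_j'-\Phi_{j-1}')R^{\bt/8}QR^{\bt/8}\;.
$$
Then $\sum_{j\geq3}R^{j/4}y_j'=R^{\bt/8}QR^{\bt/8}$ for large $|\lambda|$. By homogeneity of $d$, the operator $y_j'$ is $\Phi_j'-\Phi_{j-1}'$ times an expression independent of $j$. This expression is a finite sum of products of bundle maps, horizontal operators $R^{-j}X_\sigma$, and fixed real powers of $R^{\bt-j}$.

Read each product from the left. If $m$ exceeds $b_0$ times the order of $d$, every partial product is supported in the range of $p_{j+2}-p_{j-2}$. On this range we have $\bt-j=2-\sum_{i=j-2}^{j+1}\Phi_i'$. By \eqref{eq:incl}, on the same range $R^{-j}X_\sigma=\psi(R^{-j}X_\sigma)$, where $\psi\in C_c(\mathbb R)$ satisfies $|\psi|\leq C_0R^2$ and $\psi(s)=s$ for $|s|\leq C_0R^2$. Make these substitutions, and then replace each $\Phi_i'$ by $\Phi_i$. The result is an element of $\mathfrak A$, and by \eqref{eq:Phi} the error is at most $C_kR^{A-k}$. Hence there is a resolvent polynomial $y''$ with
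$$
\|y_j''-y_j'\|\leq C_kR^{A-k}\;,\qquad\|y_j'\|\leq CR^A\qquad(j\geq3)\;.
$$

\emph{Step 3: summing the scales.} Let $H_j$ be the average of $\pi X_\sigma^2(R^{2j}+X_\sigma^2)^{-1}\pi$ over the horizontal edges. Put
$$
v_j=1-(1-H_j)^{\lceil R^{2k}\rceil}\;,\qquad y_j=v_jy_j''v_j\;.
$$
This defines a resolvent polynomial with $y=\pi y\pi$ and $y_\infty=0$. Inequality \eqref{eq:key2} with exponent $1$ gives $1-p_{j-2}\leq CR^4H_j$ on $\CC$. Hence $\|(1-p_{j-2})(1-v_j)\|\leq CR^{2-k}$ on $\CC$. On the other hand $v_j^2\leq\lceil R^{2k}\rceil H_j$, so \eqref{eq:incl} gives $\|v_j\Pi_i\|\leq CR^{k+1+i-j}$. As $y_j'$ is killed on both sides by $p_{j-2}$, we obtain
$$
\|\Pi_{i'}(y_j-y_j')\Pi_i\|\leq C_kR^A\min\big(R^{-k},R^{k+\min(i,i')-j}\big)\;.
$$
The $(i',i)$ block of $R^{-\bt/8}\sum_jR^{j/4}(y_j-y_j')R^{-\bt/8}$ therefore has norm at most
$$
C_kR^{A-|i-i'|/8}\sum_{l\in\Z}R^{l/4}\min(R^{-k},R^{k-l})\leq C_kR^{A-k/2}R^{-|i-i'|/8}\;.
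$$
By Schur's test the whole operator has norm at most $C_kR^{A-k/2}$. Let $A$ be the largest of the exponents above, and fix $k>4A$. For large $m$ this bound is less than $g/2$.
\end{proof}

\begin{lemma}\label{lem:higman}
There are a finite direct sum $\M'$ of copies of $\M$, a diagonal operator $\mathsf X$ on $\M'$ with entries $0$ or $\pm X_\sigma$, and bundle maps $\mathsf a$ on $\M'$, $\mathsf b:\M'\to\CC$, $\mathsf c:\CC\to\M'$, such that
$$
y_j=\mathsf b(\mathsf a+\mathrm iR^{-j}\mathsf X)^{-1}\mathsf c\;,\qquad\|\mathsf a-1\|\leq\tfrac12\;,\qquad\mathsf b\mathsf a^{-1}\mathsf c=0\;.
$$
\end{lemma}

\begin{proof}
Consider a monomial $c_0\varrho_1c_1\cdots\varrho_nc_n$, where each $\varrho_s$ is a resolvent or $1$. Form the bidiagonal matrix with diagonal entries $\varrho_s^{-1}$ and superdiagonal entries $-\delta c_s$. The upper right entry of its inverse is $\delta^{n-1}\varrho_1c_1\cdots\varrho_n$. Take $\delta$ small, and take the direct sum over the monomials of $y$. The last identity is $y_\infty=0$.
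\end{proof}

\subsection{Removing the spurious modes}
The inverse of $R^j\mathsf a+\mathrm i\mathsf X$ need not be small for large $|\lambda|$. We now enlarge this operator so that it is. For large $|\lambda|$, on $\M_\lambda\otimes\ell^2$ we have
\begin{equation}\label{eq:range}
\|X_\sigma\|\leq b_+:=e^{C|\lambda|}\;,\qquad
\|\xi\|\leq C\sum\nolimits_\sigma\|1_{\{|X_\sigma|\geq b_-\}}\xi\|\;,\qquad b_-:=e^{c|\lambda|}\;,
\end{equation}
where $\sigma$ now runs over all edges. The first bound is clear. For the second, apply Lemma \ref{lem:filt} and Proposition \ref{prop:key} with $I_L=\emptyset$, $k=1$ and $n=\lfloor c'|\lambda|\rfloor$, where $c'$ is small. On each weight in $\Omega$ they give
$$
\|\xi\|\leq C\sum\nolimits_i\|1_{\{|E_i|\geq q^{-n/2}\}}\xi\|+Cq^{n/2}\|\xi\|\;.
$$
The last term can be absorbed. Moreover $|E_i|^2-|F_i|^2$ is constant on a weight space, so either of the two edges in direction $i$ can be used.

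Let $0<\theta\leq\frac12$ be so small that $b_+^\theta\leq b_-$. For $r\geq 2$ and $k\geq1$ put
$$
r_k=r^{2^k}\;,\qquad\delta_k=r_k^{(\theta-1)/2}\;.
$$
We assume $r\geq r_0$, where $r_0$ is independent of $\theta$ and ensures that $\sum_{k,\sigma}\delta_k\leq\frac12$.

Define finite sets $\mathcal T_0=\{o\}\subset\mathcal T_1\subset\dots$, where $\mathcal T_k$ is obtained from $\mathcal T_{k-1}$ by adding two new copies of $\mathcal T_{k-1}$ for each edge $\sigma$. Let $\mathcal T$ be their union. A vector $\xi\in\M'\otimes\ell^2(\mathcal T)$ has a root component $\xi_o$, and components $u_{k\sigma},v_{k\sigma}\in\M'\otimes\ell^2(\mathcal T_{k-1})$ on the new copies. Write $\xi_{<k}$ for its restriction to $\mathcal T_{k-1}$. Put
$$
w(\xi)=\sum\nolimits_{k,\sigma}\delta_kX_\sigma u_{k\sigma}\;,
$$
where each summand is placed on the original $\mathcal T_{k-1}\subset\mathcal T$. Define $T\xi=\xi'-w(\xi)$, where $\xi'$ has components
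\begin{equation}\label{eq:T}
\begin{aligned}
\xi'_o&=(r\mathsf a+\mathrm i\mathsf X)\xi_o\;,\\
u'_{k\sigma}&=r_ku_{k\sigma}+X_\sigma(\delta_k\xi_{<k}+v_{k\sigma})\;,\\
v'_{k\sigma}&=r_kv_{k\sigma}-X_\sigma u_{k\sigma}\;.
\end{aligned}
\end{equation}
Thus $T=T_0+T_1$, where $T_0$ is the direct sum of $r\mathsf a$ and the scalars $r_k$. The operator $T_1$ is a finite sum of terms $X_\sigma\otimes B_\sigma$, with skew-adjoint scalar matrices $B_\sigma$ bounded uniformly in $r$. On each isotypic component $T$ and $T^*$ have real part at least $r/2$. So $T$ is invertible, and $\|T^{-1}\|\leq2/r$.

\begin{lemma}\label{lem:tree}
For large $|\lambda|$, uniformly in $r\geq r_0$, we have on the $\lambda$-component
$$
\|T^{-1}\|\leq Cb_-^{-\theta/2}\;,\qquad
\big\|r(T^{-1})_{oo}-(\mathsf a+\mathrm ir^{-1}\mathsf X)^{-1}\big\|\leq Cb_+^{\theta/2}r^{-1/2}\;.
$$
\end{lemma}

\begin{proof}
Let $T\xi=\eta$, and write $w=w(\xi)$, so that $\xi'=\eta+w$. Let $\eta^\perp$ be the part of $\eta$ away from the root. Define $e\geq0$ by $e^2=\mathrm{Re}\inner{\xi,\eta}$. Then
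\begin{equation}\label{eq:energy}
\tfrac r2\|\xi_o\|^2+\sum\nolimits_{k,\sigma}r_k\big(\|u_{k\sigma}\|^2+\|v_{k\sigma}\|^2\big)\leq e^2\leq\|\xi\|\,\|\eta\|\;.
\end{equation}
The last line of \eqref{eq:T} gives $\|X_\sigma u_{k\sigma}\|\leq r_k^{1/2}e+\|w\|+\|\eta^\perp\|$. We also have $\|X_\sigma u_{k\sigma}\|\leq b_+r_k^{-1/2}e$. Using the first bound for $r_k\leq b_+$ and the second otherwise, we get
$$
\|w\|\leq Ce\Big(\sum_{r_k\leq b_+}r_k^{\theta/2}+b_+\sum_{r_k>b_+}r_k^{\theta/2-1}\Big)+\tfrac12\big(\|w\|+\|\eta^\perp\|\big)\;.
$$
Hence
\begin{equation}\label{eq:w}
\|w\|\leq Cb_+^{\theta/2}e+\|\eta^\perp\|\;.
\end{equation}
If $\eta^\perp=0$, then $e^2\leq2\|\eta\|^2/r$ gives $\|w\|\leq Cb_+^{\theta/2}r^{-1/2}\|\eta\|$. Since $r\xi_o=(\mathsf a+\mathrm ir^{-1}\mathsf X)^{-1}(\eta_o+w_o)$, the second claim follows.

If $r^2>b_-$, the first claim follows from $\|T^{-1}\|\leq2/r$. Otherwise choose $k\geq1$ with $r_k\leq b_-<r_k^2$. Apply $X_\sigma^{-1}1_{\{|X_\sigma|\geq b_-\}}$ to the second line of \eqref{eq:T}. By \eqref{eq:energy}, \eqref{eq:w} and $b_+^\theta\leq b_-$,
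\begin{align*}
\delta_k\|1_{\{|X_\sigma|\geq b_-\}}\xi_{<k}\|
&\leq r_k^{-1/2}e+b_-^{-1}\big(r_k^{1/2}e+\|w\|+\|\eta\|\big)\\
&\leq Cr_k^{-1/2}e+2b_-^{-1}\|\eta\|\;.
\end{align*}
Also $\|\xi-\xi_{<k}\|\leq r_k^{-1/2}e$. By \eqref{eq:range}, therefore,
$$
\|\xi\|\leq Cr_k^{-\theta/2}\big(\|\xi\|\,\|\eta\|\big)^{1/2}+Cb_-^{-1/2}\|\eta\|\;.
$$
It follows that $\|\xi\|\leq C(r_k^{-\theta}+b_-^{-1/2})\|\eta\|\leq Cb_-^{-\theta/2}\|\eta\|$.
\end{proof}

\section{A family of spectral triples for $G_q/L_q$}\label{sec:main}

We identify the representation rings of $G_q$ and $L_q$ with the classical ones through characters. For an $L$-module $F$, let
$$
\chi(F)=\sum_\lambda\sum_k(-1)^k\dim\Hom_L(\wedge^k\fu\otimes F,V_\lambda)\,[V_\lambda]\;.
$$
This is the equivariant index of the classical Dolbeault operator on $G/L$ twisted by $F$, and it is computed by Bott's theorem \cite{Bott}.

\begin{thm}\label{thm}
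Let $0<q<1$, let $G/L$ be any flag manifold of $G$, of complex dimension $\ell$, and let $N$ be a non-zero finite-dimensional unitary $\Ul$-module. There are a homogeneous bimodule $\HH_N$, a grading $\gamma_N$ and a first order operator $D_N$ with the following properties.
\begin{itemize}
\item[(i)] $(\A(G_q/L_q),\HH_N,D_N,\gamma_N)$ is a $0^+$-dimensional equivariant even spectral triple. More precisely, $|D_N|\geq e^{c|\lambda|}$ on the $\lambda$-component for large $|\lambda|$, and $D_N$ has $O((\log s)^C)$ eigenvalues in $[-s,s]$.
\item[(ii)] For $a\in\A$, both $a$ and $[D_N,a]$ commute with the right action of $\A$.
\item[(iii)] For every finite-dimensional unitary $\Ul$-module $F$, the equivariant index of $D_N$ twisted by $\Gamma(F)$ is $\chi(F\otimes N)$.
\item[(iv)] If $G/L$ is spin and $N=\C_{-\rho_\fu}$, the triple is real with KO-dimension $2\ell$ mod $8$, and $JaJ^{-1}$ is right multiplication by $K_\rho\az a^*$. For any other one-dimensional $N$, no real structure has this last property.
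\end{itemize}
\end{thm}

For $\CP^\ell_q$ one has $\rho_\fu=\frac12(\ell+1)\omega_x$, so the condition in (iv) is the one found in \cite{DD}. For $G_q/T$ one has $\rho_\fu=\rho$, which is always integral. We now construct $D_N$ and prove the theorem.

\subsection{The operator}
Apply Proposition \ref{prop:approx} with $R\geq r_0$. Decrease $\theta$ so that also $b_+^\theta\leq R^{\bt/4}$ on $\CC_\lambda$ for large $|\lambda|$. Let $T^{(j)}$ be the operator \eqref{eq:T} with $r=R^j$. From now on $T=T_0+T_1$ denotes $\bigoplus_{j\geq3}T^{(j)}$, acting on $\EE=\bigoplus_{j\geq3}\M'\otimes\ell^2(\mathcal T)$. Define bundle maps $\alpha:\CC\to\EE$ and $\beta:\EE\to\CC$, supported on the roots, by the square summable components
$$
\alpha_j=R^{-3j/8}\mathsf a^{-1}\mathsf c\;,\qquad\beta_j=-R^{-3j/8}\mathsf b\mathsf a^{-1}\;.
$$
For each $j$ we have $T^{-1}T_1\alpha_j=\alpha_j-T^{-1}R^j\mathsf a\alpha_j$, and similarly for $\beta_j$. Since $\|(T^{(j)})^{-1}\|\leq2R^{-j}$, it follows that
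\begin{equation}\label{eq:poisson}
\|T^{-1}T_1\alpha\|+\|\beta T_1T^{-1}\|\leq C\;.
\end{equation}
The identities $T_1-T_1T^{-1}T_1=T_0-T_0T^{-1}T_0$ and $\mathsf b\mathsf a^{-1}\mathsf c=0$, used for each $j$, give
$$
Y:=\beta(T_1-T_1T^{-1}T_1)\alpha=\sum_{j\geq3}R^{j/4}\,\mathsf b\,R^j\big((T^{(j)})^{-1}\big)_{oo}\,\mathsf c\;.
$$
By Lemmas \ref{lem:higman} and \ref{lem:tree}, $\|Y-\sum_jR^{j/4}y_j\|\leq Cb_+^{\theta/2}$. By Proposition \ref{prop:approx} and the choice of $\theta$, for large $|\lambda|$ we get
\begin{equation}\label{eq:Y}
\|R^{-\bt/8}YR^{-\bt/8}-Q\|\leq\tfrac34g\;.
\end{equation}

Let $\widehat\EE=\EE\oplus\EE$, with the first summand even and the second odd. Let $\pi_\pm$ be the grading projections of $\CC$. Put
$$
\widehat T=\widehat T_0+\widehat T_1=\begin{pmatrix}0&T^*\\T&0\end{pmatrix}\;,\qquad\iota=\begin{pmatrix}\alpha\pi_+\\ \beta^*\pi_-\end{pmatrix}:\CC\to\widehat\EE\;.
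$$
In the real case we double these data once more, keeping the notation. We replace $\widehat\EE$ by $\widehat\EE\oplus\widehat\EE$, with the grading of the second copy multiplied by $(-1)^\ell$. We replace $\widehat T_s$ by $\widehat T_s\oplus J_0\widehat T_sJ_0$ for $s=0,1$, and $\iota$ by $2^{-1/2}(\iota,J_0\iota J^{-1})$. On the doubled space we set
\begin{equation}\label{eq:JE}
J(\xi,\xi')=(\varepsilon J_0\xi',J_0\xi)\;.
\end{equation}
In all cases $\iota$ is an even bundle map. We define
$$
\HH_N=\CC\oplus\widehat\EE\;,\qquad
D_N=\begin{pmatrix}\iota^*\widehat T_1\iota&\iota^*\widehat T_1\\ \widehat T_1\iota&\widehat T_0+\widehat T_1\end{pmatrix}\;.
$$
This is an odd first order operator with $D^0=0\oplus\widehat T_0$. Lemma \ref{lem:first} gives a self-adjoint closure, equivariance, bounded commutators and (ii).

\subsection{The spectrum}
We work on the $\lambda$-component, with $|\lambda|$ large. The Schur complement of $\widehat T$ in $D_N$ is
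$$
\widehat Y=\iota^*(\widehat T_1-\widehat T_1\widehat T^{-1}\widehat T_1)\iota\;.
$$
It equals $\pi_-Y\pi_++\pi_+Y^*\pi_-$, averaged in the real case with its conjugate by $J$. These operations do not increase norms, they fix $Q$, and they commute with $Y\mapsto R^{-\bt/8}YR^{-\bt/8}$. So \eqref{eq:Y} holds for $\widehat Y$ too. Hence $\|\widehat Y^{-1}\|\leq4g^{-1}\|R^{-\bt/8}\|^2\leq Ce^{-c|\lambda|}$.

The operator $\Xi=\widehat T^{-1}\widehat T_1\iota$ is uniformly bounded by \eqref{eq:poisson}, and
$$
D_N^{-1}=\begin{pmatrix}0&0\\0&\widehat T^{-1}\end{pmatrix}
+\begin{pmatrix}1\\-\Xi\end{pmatrix}\widehat Y^{-1}\begin{pmatrix}1&-\Xi^*\end{pmatrix}\;.
$$
By Lemma \ref{lem:tree}, $\|D_N^{-1}\|\leq Ce^{-c|\lambda|}$.

Thus, for large $s$, eigenvalues in $[-s,s]$ occur only when $|\lambda|\leq C\log s$. On such a component $\|D_N-D^0\|\leq s^C$. By the min-max principle, their number is at most the number of eigenvalues of $|D^0|$ not exceeding $s+s^C$. Apart from $\CC_\lambda$, these come from indices $j$ and generations $k$ with $j2^k\leq C\log s$. Now $\#\mathcal T_k\leq C^k$, and $\dim\M_\lambda$ is polynomially bounded in $|\lambda|$. So the total number is $O((\log s)^C)$. This proves (i).

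\subsection{The index}
Write $\Gamma(F)\simeq p(V\otimes\A)$. The twisted operator $p(1\otimes D_N)p$ is equivariant and has compact resolvent. An isotypic component of $V\otimes\HH_N$ involves finitely many components of $\HH_N$. On it $D^0$ has compact resolvent and commutes with $p$, while $D_N-D^0$ is bounded. So on this component the twisted operator has the same index as $p(1\otimes D^0)$.

The kernel of $p(1\otimes D^0)$ is $p(V\otimes\CC)$, a completion of $\Gamma(F\otimes W)$. The multiplicity of $V_\lambda$ in the index is therefore
$$
\sum\nolimits_k(-1)^k\dim\Hom_\fl(F\otimes W_k,V_\lambda)\;.
$$
Now (iii) follows from \eqref{eq:char}.

\subsection{The real structure}
In the real case, let $J$ act on $\HH_N$ by Proposition \ref{prop:real} and \eqref{eq:JE}. By construction $J\iota=\iota J$ and $J\widehat T_s=\widehat T_sJ$. Hence
$$
J^2=(-1)^{\ell(\ell+1)/2}\;,\qquad JD_N=D_NJ\;,\qquad J\gamma_N=(-1)^\ell\gamma_NJ\;.
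$$
These are the signs of KO-dimension $2\ell$. By \eqref{eq:J0}, $JaJ^{-1}$ is right multiplication by $K_\rho\az a^*$, so (ii) gives the commutant and first order conditions. Again by \eqref{eq:J0}, the operator $J'=J\circ(K_\rho\az)$, whose antiunitary part is $J$, satisfies $J'(u\az\xi)=S(u)^*\az J'\xi$.

Conversely, let $N=\C_\mu$, and suppose that some real structure satisfies $JaJ^{-1}=J_0aJ_0$. Then $J_0J$ is a unitary which intertwines the left actions of $\A$ on $\HH_N$ and $J_0\HH_N$. Up to signs, it also intertwines the gradings and the operators $D_N$ and $J_0D_NJ_0$. The index computation above applies to $J_0D_NJ_0$, with $W$ replaced by its dual. Hence
$$
\dim\chi(F\otimes N)=\pm\dim\chi(F^*\otimes N)
$$
for all $F$, with a fixed sign.

On the characters of $L$ we have $\dim\chi(\C_\kappa)=\prod_{\beta>0}(\kappa+\rho,\beta)/(\rho,\beta)$. Up to sign, this polynomial is therefore invariant under $\kappa\mapsto2\mu-\kappa$. By Serre duality the same holds for $\kappa\mapsto-2\rho_\fu-\kappa$. So translation by $2(\mu+\rho_\fu)$ preserves its zero set. That set is a finite union of hyperplanes, which includes $(\kappa+\rho,\alpha_x)=0$ for each $x$. It follows that $(\mu+\rho_\fu,\alpha_x)=0$ for all $x$, that is, $\mu=-\rho_\fu$. This proves (iv), and with it Theorem \ref{thm}.\qed

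\appendix
\section{Some general definitions}\label{app}

We follow \cite[App.~A]{DD} and \cite{Con}. A $\Ug$-\emph{equivariant spectral triple} $(\A,\HH,D)$ consists of a $*$-representation of $\A\rtimes\Ug$ on a dense subspace of $\HH$, and a self-adjoint operator $D$ with compact resolvent whose domain contains that subspace. One requires that $D$ commute with $\Ug$, and that $a$ and $[D,a]$ be bounded for $a\in\A$. The triple is \emph{even} if $\HH$ has a grading $\gamma$ for which $\A\rtimes\Ug$ is even and $D$ is odd. It is \emph{$0^+$-dimensional} if $(1+D^2)^{-s}$ is of trace class for all $s>0$.

A \emph{real structure} of KO-dimension $2\ell$ mod $8$ is an antiunitary $J$ with $J^2=(-1)^{\ell(\ell+1)/2}$, $JD=DJ$ and $J\gamma=(-1)^\ell\gamma J$, which satisfies the commutant and first order conditions
$$
[a,JbJ^{-1}]=0\;,\qquad[[D,a],JbJ^{-1}]=0\qquad(a,b\in\A)\;.
$$
In the equivariant setting, $J$ must also be the antiunitary part of an antilinear operator $J'$ with $J'u=S(u)^*J'$ for $u\in\Ug$.

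\begin{thebibliography}{99}

\bibitem{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

\bibitem{Con} A.~Connes, \emph{Gravity coupled with matter and the foundation of non-commutative geometry}, Commun. Math. Phys. \textbf{182} (1996), 155--176.

\bibitem{DLSSV} L.~D\k{a}browski, G.~Landi, A.~Sitarz, W.~van Suijlekom and J.C.~V\'arilly, \emph{The Dirac operator on $SU_q(2)$}, Commun. Math. Phys. \textbf{259} (2005), 729--759.

\bibitem{DS} L.~D\k{a}browski and A.~Sitarz, \emph{Dirac operator on the standard Podle\'s quantum sphere}, Banach Center Publ. \textbf{61} (2003), 49--58.

\bibitem{DD} F.~D'Andrea and L.~D\k{a}browski, \emph{Dirac operators on quantum projective spaces}, Commun. Math. Phys. \textbf{295} (2010), 731--790, arXiv:0901.4735.

\bibitem{DDL} F.~D'Andrea, L.~D\k{a}browski and G.~Landi, \emph{The noncommutative geometry of the quantum projective plane}, Rev. Math. Phys. \textbf{20} (2008), 979--1006.

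\bibitem{DOS1} B.~Das, R.~\'O Buachalla and P.~Somberg, \emph{A Dolbeault--Dirac spectral triple for quantum projective space}, arXiv:1903.07599.

\bibitem{DOS2} B.~Das, R.~\'O Buachalla and P.~Somberg, \emph{Spectral gaps for twisted Dolbeault--Dirac operators over the irreducible quantum flag manifolds}, arXiv:2206.10719.

\bibitem{DKP} C.~De Concini, V.G.~Kac and C.~Procesi, \emph{Some quantum analogues of solvable Lie groups}, in: Geometry and Analysis (Bombay, 1992), Tata Inst. Fund. Res., 1995, 41--65.

\bibitem{DOW} F.~D\'iaz Garc\'ia, R.~\'O Buachalla and E.~Wagner, \emph{A Dolbeault--Dirac spectral triple for the $B_2$-irreducible quantum flag manifold}, Commun. Math. Phys. \textbf{395} (2022).

\bibitem{FGM} M.~Fries, M.~Goffeng and A.~Masters, \emph{Parabolic noncommutative geometry}, preprint, 2025.

\bibitem{Has} S.~Hasselmann, \emph{Spectral triples on Carnot manifolds}, arXiv:1404.5494.

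\bibitem{HK06} I.~Heckenberger and S.~Kolb, \emph{De Rham complex for quantized irreducible flag manifolds}, J.~Algebra \textbf{305} (2006), 704--741.

\bibitem{HK07} I.~Heckenberger and S.~Kolb, \emph{On the Bernstein--Gelfand--Gelfand resolution for Kac--Moody algebras and quantized enveloping algebras}, arXiv:math/0605460.

\bibitem{HN} B.~Helffer and J.~Nourrigat, \emph{Caract\'erisation des op\'erateurs hypoelliptiques homog\`enes invariants \`a gauche sur un groupe de Lie nilpotent gradu\'e}, Comm. Partial Differential Equations \textbf{4} (1979), 899--958.

\bibitem{Hig} G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. \textbf{46} (1940), 231--248.

\bibitem{JL} A.~Joseph and G.~Letzter, \emph{Local finiteness of the adjoint action for quantized enveloping algebras}, J.~Algebra \textbf{153} (1992), 289--318.

\bibitem{KS} A.~Klimyk and K.~Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer, 1997.

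\bibitem{Kra} U.~Kr\"ahmer, \emph{Dirac operators on quantum flag manifolds}, Lett. Math. Phys. \textbf{67} (2004), 49--59.

\bibitem{KTS} U.~Kr\"ahmer and M.~Tucker-Simmons, \emph{On the Dolbeault--Dirac operator of quantized symmetric spaces}, arXiv:1307.7106.

\bibitem{LS} M.~Lindner and M.~Seidel, \emph{An affirmative answer to a core issue on limit operators}, J.~Funct. Anal. \textbf{267} (2014), 901--917.

\bibitem{LWW} L.-Y.~Liu, S.-Q.~Wang and Q.-S.~Wu, \emph{Twisted Calabi--Yau property of Ore extensions}, J.~Noncommut. Geom. \textbf{8} (2014), 587--609.

\bibitem{Mat1} M.~Matassa, \emph{On the Dolbeault--Dirac operators on quantum projective spaces}, arXiv:1507.01823.

\bibitem{Mat2} M.~Matassa, \emph{The Parthasarathy formula and a spectral triple for the quantum Lagrangian Grassmannian of rank two}, Lett. Math. Phys. \textbf{109} (2019).

\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{The Dirac operator on compact quantum groups}, arXiv:math/0703161.

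\bibitem{OS} R.~\'O Buachalla and P.~Somberg, \emph{Lusztig's quantum root vectors and a Dolbeault complex for the $A$-series full quantum flag manifolds}, arXiv:2312.13493.

\bibitem{PRV} K.R.~Parthasarathy, R.~Ranga Rao and V.S.~Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

\bibitem{RY} N.~Reshetikhin and M.~Yakimov, \emph{Quantum invariant measures}, Commun. Math. Phys. \textbf{224} (2001), 399--426, arXiv:math/0101048.

\bibitem{Tan} T.~Tanisaki, \emph{Differential calculus on quantized irreducible flag manifolds}, arXiv:2609.13687.

\bibitem{VY} C.~Voigt and R.~Yuncken, \emph{Equivariant Fredholm modules for the full quantum flag manifold of $SU_q(3)$}, arXiv:1412.3686.

\bibitem{Zwi} S.~Zwicknagl, \emph{$R$-matrix Poisson algebras and their deformations}, Adv. Math. \textbf{220} (2009), 1--58.

\end{thebibliography}
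\end{document}
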